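\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\DEF}[1]{{\em #1\/}}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\eopf}{\raisebox{0.8ex}{\framebox{}}}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill\eopf\par\bigskip}

\title{Binary trees, tree-width, and path-width\\ of crossing-critical graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geelen, Richter, and Salazar bounded the tree-width of $k$-crossing-critical graphs. Hlin\v{e}n\'{y} bounded their path-width by showing that the subdivided complete binary trees in such graphs have height $O(k^3\log k)$, and he found examples with height $k-1$. His theorem, on which the description of large crossing-critical graphs rests, concerns drawings in the plane.

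We close this gap, and we do so on all surfaces. For every fixed surface, the largest height of a subdivided complete binary tree in a $k$-crossing-critical graph and the largest tree-width of such a graph are both $\Theta(k)$. Consequently, the path-width is $O(k^2)$. We also show that the finiteness theorems of the plane do not extend: for some $k$, infinitely many simple $6$-regular graphs are $k$-crossing-critical on the torus.
\end{abstract}

\section{Introduction}
\label{sc:introduction}

For a closed connected surface $\Sigma$, let $\crn_\Sigma(G)$ be the least number of crossings in a drawing of a graph $G$ in $\Sigma$. We call $G$ \DEF{$k$-crossing-critical in $\Sigma$} if $\crn_\Sigma(G)\ge k$, while deleting any edge brings the crossing number below $k$. The sphere gives the usual notion. Our graphs have no loops, but parallel edges and vertices of degree two are permitted. For undefined terms we refer to \cite{D}.

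The $k$-crossing-critical graphs are the obstructions to drawings with fewer than $k$ crossings. In the plane, their crossing number is $O(k)$ by a theorem of Richter and Thomassen \cite{RT}; see \cite{CGHMW} for a recent improvement of the constant. For each $k\ge 2$ there are infinitely many simple $3$-connected ones \cite{K}. Bokal \cite{B} showed that, for large $k$, an infinite family of them can have any prescribed rational average degree in $(3,6)$, and asked about average degree six. Hern\'{a}ndez-V\'{e}lez, Salazar, and Thomas \cite{HST} proved that this value cannot occur.

All these families are long and thin, and a series of results explains why. Geelen, Richter, and Salazar \cite{GRS} bounded the tree-width of $k$-crossing-critical graphs. Hlin\v{e}n\'{y} \cite{H03} proved the conjecture that their path-width is bounded as well. Dvo\v{r}\'{a}k, Hlin\v{e}n\'{y}, and Mohar \cite{DHM} built on his theorem to show that every large crossing-critical graph in the plane arises from a small one by lengthening bands and fans. Some restrictions are known on all surfaces, such as the exclusion of large subdivisions of $K_{2,n}$ by Hlin\v{e}n\'{y} and Salazar \cite{HS}. To our knowledge, however, the path-width has been bounded only in the plane.

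Path-width is governed by binary trees. Let $f_\Sigma(k)$ be the supremum of all $h$ such that some $k$-crossing-critical graph in $\Sigma$ contains a subdivision of the complete binary tree of height $h$. For the sphere, Hlin\v{e}n\'{y} \cite{H01,H03} obtained a lower bound of $k-1$ and an upper bound of order $k^3\log k$, and deduced an exponential bound on the path-width. This gap is recorded in the introduction of \cite{B}.\footnote{The lower bound $2^k-2$ on the path-width that is mentioned there is a slip. A complete binary tree of height $h$ has path-width only about $h/2$.} A later theorem of Groenland, Joret, Nadara, and Walczak \cite{GJNW} bounds the path-width by the product of the tree-width and the height of the trees. With Hlin\v{e}n\'{y}'s estimate, it gives at best $O(k^4\log k)$. The following has remained open:

\begin{question}
\label{qu:height}
What is the order of growth of $f_\Sigma(k)$ for the sphere? Is $f_\Sigma(k)$ finite, and is the path-width of $k$-crossing-critical graphs bounded, for every surface $\Sigma$?
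\end{question}

We answer Question \ref{qu:height} by proving that $f_\Sigma(k)=\Theta(k)$ for every $\Sigma$. The largest tree-width is also $\Theta(k)$, and the path-width is $O(k^2)$. We do not determine the exact order of the path-width, for which our lower bound is linear. The proofs use neither Hlin\v{e}n\'{y}'s theorem nor the bound of Richter and Thomassen.

Section \ref{sc:barriers} describes a redrawing operation that works on any surface, and Section \ref{sc:treewidth} applies it to tree-width. The two main new steps follow. In Section \ref{sc:curves} we show that every edge in a planar part of a critical graph lies on a short curve with both ends on the boundary of that part. In Section \ref{sc:trees} we show, by a weighted sunflower argument, that the leaves of a high binary tree cannot all lie on such curves. These results are combined in Section \ref{sc:main}, where we also give the matching examples. In Section \ref{sc:six} we show that Bokal's question on average degree six has a positive answer on the torus. Section \ref{sc:questions} concludes with open problems.

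Up to the end of Section \ref{sc:main}, the surface $\Sigma$ is fixed, $g$ is its Euler genus, and the constants in $O(\cdot)$ depend on $\Sigma$ only.

\section{Barriers}
\label{sc:barriers}

The usual way to show that an edge $e$ is not critical is to surround it by many cycles, find one that is not crossed in a drawing of $G-e$, and redraw its interior \cite{GRS,H03,HST,DHM}. We need a version in which the cycle need not bound a disk in that drawing.

Let $Z$ be a cycle of $G$ and $a$ a vertex of $Z$. Suppose that the edges not in $Z$ are partitioned into \DEF{inner} and \DEF{outer} edges, so that no vertex outside $Z$ is incident with edges of both kinds. The vertices of $Z$ incident with outer edges are the \DEF{attachments}, and we assume that there is at least one. We say that $(Z,a)$, with this partition, is a \DEF{barrier of cost $y$} if:
\begin{enumerate}[label=(b.\roman{*}), ref=(b.\roman{*})]
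\item\label{pt:anchor} some connected subgraph $K$ of $G-V(Z)$ with no inner edges, the \DEF{anchor}, contains an end of every outer edge that meets $Z-a$, and
\item\label{pt:cost} the graph formed by $Z$, the inner edges, and a new vertex $\rho$ joined to all attachments has a drawing in the sphere with $y$ crossings, all of them between inner edges.
\end{enumerate}

Let $D$ be a drawing in $\Sigma$ of a subgraph of $G$ that contains $Z$ and all outer edges, and assume that $Z$ is not crossed in $D$. A thin neighborhood of the path $Z-a$ is a disk, which $Z$ divides into two sides. The barrier is \DEF{safe} in $D$ if all outer edges that meet $Z-a$ leave it on the same side, and \DEF{unsafe} otherwise.

\begin{lemma}
\label{lm:redraw}
If a barrier of cost $y$ is safe in $D$, and $x$ crossings of $D$ involve no inner edge, then $\crn_\Sigma(G)\le x+y$.
\end{lemma}
\begin{proof}
If $a$ is not an attachment, we replace it by the first attachment on the path $Z-a$. The other attachments lie on a subpath of both the old and the new $Z-a$, so their outer edges still leave on one side. We may thus assume that $a$ is an attachment. Call the side of $Z-a$ without outer edges \DEF{free}, and erase the inner edges from $D$.

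In the drawing from \ref{pt:cost}, the cycle $Z$ and the edges at $\rho$ divide the sphere into a disk bounded by $Z$ and one disk for each arc of $Z$ between consecutive attachments. Every inner edge lies in one of these disks.

Open the first disk at $a$, by removing a small wedge at $a$ that contains no edge. What remains is a disk whose boundary consists of $Z$, traversed from $a$ to $a$, and of an arc that meets no edge. We copy it, with its inner edges, into a thin strip along the free side of $Z$ that narrows to $a$ at both ends. Each of the other disks is copied into a thin strip along its own arc of $Z$, on the side that is not free. There is room for it, because no outer edge leaves an internal vertex of the arc. As $Z$ is not crossed, the strips can be chosen to contain no other part of the drawing. We obtain a drawing of $G$ with $x+y$ crossings.
\end{proof}

\begin{lemma}
\label{lm:safe}
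Let $(Z_j,a_j)$, $j=1,\ldots,t$, be barriers with anchors $K_j$, such that $Z_i$ is disjoint from $(Z_j-a_j)\cup K_j$ whenever $i>j$. Let $D$ be a drawing that contains their cycles and outer edges, and in which no $Z_j$ is crossed. Then at most $g$ of the barriers are unsafe in $D$.
\end{lemma}
\begin{proof}
If $(Z_j,a_j)$ is unsafe, then two edges from $Z_j-a_j$ to $K_j$ leave $Z_j$ on opposite sides. Join their ends through $K_j$ and along $Z_j-a_j$. After a small perturbation, this is a closed curve that crosses $Z_j$ once and avoids every $Z_i$ with $i>j$. So the mod $2$ intersection matrix of these curves with the cycles of the unsafe barriers is triangular, with ones on the diagonal. The cycles are therefore independent in $H_1(\Sigma;\ZZ_2)$, which has dimension $g$.
\end{proof}

\section{Tree-width}
\label{sc:treewidth}

Let $G$ be $k$-crossing-critical in $\Sigma$. Fix an edge $e_0$ and a drawing $A$ of $G-e_0$ in $\Sigma$ with fewer than $k$ crossings. Let $H$ be the embedded graph obtained from $A$ by deleting the crossed edges. The ends of $e_0$ and of the crossed edges are called \DEF{marked}. There are at most $4k$ marked vertices.

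We use the following form of the grid theorem \cite{DFHT,T,GRS}. There is a constant $C=C(\Sigma)$ such that every graph of tree-width at least $Cn$ embedded in $\Sigma$ contains a wall with $n$ rows of $n$ bricks whose outer cycle bounds a disk containing the wall.

The argument below is of the same kind as the reductions to small tree-width in algorithms for the crossing number in the plane, cf.~\cite{LPSSXZ}. To obtain a linear bound, we do not look for a part of the wall without crossings, but only for a part where they are sparse.

\begin{proposition}
\label{pr:treewidth}
The graphs $H$ and $G$ have tree-width $O(k)$.
\end{proposition}
\begin{proof}
Both ends of every edge in $E(G)\setminus E(H)$ are marked, so it suffices to treat $H$. Set $c=g+4$ and $r=3k+g$. Suppose that $H$ contains a wall as above with $n=40cr$.

Give weight one to each crossing of $A$ and weight $r$ to each end of $e_0$. The weight of a row is the total weight of the points in the closed disks bounded by its bricks. The weights of all rows sum to at most $6r$. Call the row $i$ \DEF{heavy} if, for some $j\ge1$, the rows $i-j,\ldots,i+j$ have total weight more than $j/c$. The length of such an interval is less than $3c$ times its weight. A minimal cover of the heavy rows by such intervals uses every row at most twice, so there are at most $36cr$ heavy rows.

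Hence some row that is not heavy contains a brick $b$ at distance more than $r$ from the boundary of the wall. For $0\le j\le r$, let $\Delta_j$ be the disk formed by the bricks at distance at most $j$ from $b$, and let $Z_j$ be its boundary cycle. These cycles are disjoint and not crossed in $A$. For $j\ge1$, the disk $\Delta_j$ contains at most $j/c$ crossings of $A$ and no end of $e_0$. Let $e$ be an edge of $Z_0$, and let $D$ be a drawing of $G-e$ with fewer than $k$ crossings.

Let $1\le j<r$, and suppose that $A$ has no crossing between $Z_j$ and $Z_{j+1}$. Then $Z_j$, with any of its vertices, is a barrier. Its anchor $K_j$ is the component of $G-V(Z_j)$ that contains $Z_{j+1}$. Its inner edges are the edges drawn in $\Delta_{j+1}$ that are not in $Z_j$ and have no end in $K_j$. For \ref{pt:cost}, take the drawing in $\Delta_{j+1}$ and contract the part of $K_j$ that lies there to a vertex $\rho$. The cost is the number $y_j\le j/c$ of crossings of $A$ in $\Delta_j$. Note that $e$ is an inner edge.

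Call $j$ \DEF{bad} if $A$ has a crossing between $Z_j$ and $Z_{j+1}$, or $Z_j$ is crossed in $D$, or neither holds and the barrier is unsafe in $D$. By Lemma \ref{lm:safe}, applied to the barriers ordered from the outside in, the last case occurs at most $g$ times. So at most $3k-3+g<r-1$ indices are bad. Let $j\ge1$ be the smallest index that is not bad.

At least $j-1-g-j/c$ of the cycles $Z_1,\ldots,Z_{j-1}$ are crossed in $D$. They consist of inner edges of the barrier $Z_j$, so at least $\frac12(j-1-g-j/c)$ crossings of $D$ involve inner edges. If $j\ge c$, this number is at least $j/c$ by the choice of $c$. If $j<c$, then $y_j=0$. In both cases, at least $y_j$ crossings of $D$ involve inner edges, and Lemma \ref{lm:redraw} gives $\crn_\Sigma(G)<k$, a contradiction.
\end{proof}

\section{Short curves in patches}
\label{sc:curves}

Let $\Pi$ be a graph embedded in a closed disk, and call its vertices on the boundary of the disk \DEF{terminals}. We say that $\Pi$ is a \DEF{patch} of $G$ if $G$ arises from the disjoint union of $\Pi$ and another graph by identifying each terminal with a vertex of that graph. Several terminals may be identified with the same vertex. Let $\Pi^+$ be the plane graph obtained from $\Pi$ by adding a vertex $\rho$ outside the disk and joining it to all terminals.

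The \DEF{radial graph} $R$ of a plane graph has the vertices and faces of that graph as its \DEF{nodes}, and one edge for each corner of a face. We draw it inside the faces, so that a path of $R$ is a curve that meets the plane graph only in vertices. Each face of $R$ is a quadrangle with one edge of the plane graph as a diagonal.

\begin{lemma}
\label{lm:curve}
Let $G$ be $k$-crossing-critical in $\Sigma$, let $\Pi$ be a connected patch of $G$, and let $x$ be a vertex of degree two in $\Pi$ that is not a terminal. Then $x$ is an internal node of a path with $O(k)$ nodes in the radial graph $R$ of\/ $\Pi^+$, whose ends are faces incident with $\rho$.
\end{lemma}
\begin{proof}
A planar subgraph that is attached to the rest of $G$ in at most one vertex can be added to any drawing of the rest without new crossings. Since $G$ is critical, such a subgraph has no edges. It follows that $\Pi^+$ is $2$-connected, so its faces are bounded by cycles.

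Let $e$ be an edge at $x$, and let $D$ be a drawing of $G-e$ with fewer than $k$ crossings. A face of $\Pi^+$ is \DEF{dirty} if it is incident with $\rho$, with $e$, or with an edge crossed in $D$. The other faces are \DEF{clean}. At most $4k$ dirty faces are not incident with $\rho$, and no clean face is incident with $x$. Set $q=2g+6$ and $m=(g+2)(q+1)$.

It suffices to find a cycle of $R$ through $\rho$ and $x$ that contains at most $2m$ clean faces. Indeed, following it from $x$ in both directions up to the first faces incident with $\rho$, we obtain a path with at most $4k+2m+2$ faces. We assume that there is no such cycle, and construct $g+1$ barriers around $e$.

\medskip
\textbf{Step 1: nested separators.} Turn $R$ into a network with source $\rho=\rho^+$ and sink $x=x^-$. Every other node $v$ becomes an arc $v^-v^+$ of capacity one, and every edge $uv$ becomes arcs $u^+v^-$ and $v^+u^-$ of infinite capacity, whenever their ends are defined. Given a flow, assign lengths in the residual network: the arcs $v^-v^+$ of clean faces $v$ have length one, and all other arcs, including the reversed ones, have length zero. Let $d$ denote the distance from $\rho$.

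Start with the zero flow, and augment along a shortest path as long as $d(x)\le m$. Two augmentations would give the excluded cycle. So we arrive at a flow, consisting of at most one path, for which $d(x)>m$. For $0\le j\le m$, let
$$S_j=\{v \mid d(v^-)\le j<d(v^+)\}.$$
The flow path cannot enter the set where $d\le j$ from outside, since the reversed arc would have length zero. So it contains at most one node of $S_j$. Every other node $v$ of $S_j$ is a clean face with $d(v^-)=j$ and $d(v^+)=j+1$, and we say that it has \DEF{level} $j$.

Let $X_j$ be the component of $R-S_j$ that contains $x$. If $d(v^-)>j$, then every neighbor $u$ of $v$ has $d(u^+)>j$. By induction, all nodes $v$ of $X_j$ have $d(v^-)>j$. Hence $\rho\notin X_j$, and $X_i\subseteq X_j$ for $i>j$.

\medskip
\textbf{Step 2: cycles.} Add to $R$ the edges of the dual of $\Pi^+$, which yields a triangulation $R'$ of the sphere. The set $S_j$ contains at most one vertex of $\Pi^+$. Therefore a dual edge between two faces outside $S_j$ can be bypassed in $R-S_j$, and $X_j$ is also a component of $R'-S_j$. As $R'$ is a triangulation, the neighbors of $X_j$ in $R'$ span a subgraph that contains a cycle $\gamma_j$ separating $x$ from $\rho$ in the sphere.

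All nodes of $\gamma_j$, with at most one exception, are faces of level $j$, and consecutive faces share an edge. The union $B_j$ of the boundaries of these faces of level $j$ is thus a $2$-connected graph. It is not crossed in $D$, contains neither $\rho$ nor $x$, and contains every point in which $\gamma_j$ meets $\Pi^+$.

Let $Z_j$ be the cycle bounding the face of $B_j$ that contains $\rho$. Let $O_j$ be the vertex set of the component of $\Pi^+-V(B_j)$ that contains $\rho$. All neighbors of $O_j$ lie on $Z_j$. Moreover, $O_j$ lies on the same side of $\gamma_j$ as $\rho$, so $x\notin O_j$.

\textbf{Claim 1:} \textsl{If $i>j$, then $B_i$ is disjoint from $O_j$.} A face of level $i$ on $\gamma_i$ is adjacent to $X_i$ and is not in $S_j$, so it belongs to $X_j$. Each of its vertices is therefore in $X_j$ or adjacent to $X_j$. Such a vertex lies on $\gamma_j$ or on the same side of $\gamma_j$ as $x$.

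\textbf{Claim 2:} \textsl{A common vertex $v$ of $B_j$ and $B_i$ belongs to $S_l$ whenever $j<l<i$.} The vertex $v$ is incident with a face of level $j$, so $d(v^-)\le j+1$. It is also incident with a face of level $i$, so $d(v^+)\ge i$.

Suppose first that some vertex $a$ belongs to $q$ consecutive sets $S_l,\ldots,S_{l+q-1}$. Then we keep the indices $l,l+2,\ldots,l+2(g+2)$. By Claim 2, the corresponding cycles pairwise share at most the vertex $a$. If there is no such vertex, we keep the indices $0,q+1,\ldots,(g+2)(q+1)$. By Claim 2, these cycles are disjoint, and we let $a$ be a dummy symbol.

After renumbering, we have cycles $Z_0,\ldots,Z_{g+2}$ that pairwise share at most $a$, such that $Z_i$ avoids $O_j$ for $i>j$. In particular, $O_j\subseteq O_i$ for $i>j$.

\medskip
\textbf{Step 3: barriers.} Every terminal is adjacent to $\rho$, so it lies in $O_j$ or on $Z_j$ for each $j$. A terminal outside $O_1$ thus lies on both $Z_1$ and $Z_0$, and it equals $a$. Hence no two vertices of $\Pi-O_1$ are identified in $G$, and we may regard $\Pi-O_1$ as a subgraph of $G$.

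Let $2\le i\le g+2$. Put $a_i=a$ if $a$ lies on $Z_i$, and otherwise let $a_i$ be any vertex of $Z_i$. The inner edges of $(Z_i,a_i)$ are the edges of $\Pi$ that are not in $Z_i$ and have no end in $O_i$. They include $e$. An end of an inner edge that is not on $Z_i$ is not a terminal and has no neighbor in $O_i$, so it is incident with inner edges only. By $2$-connectivity, $O_i$ has a neighbor in $Z_i-a_i$, so there is an attachment. Contracting $O_i$ in $\Pi^+$ shows that \ref{pt:cost} holds with cost zero.

The graph $Z_1-V(Z_i)$ is connected. Let $K_i$ be the component of $\Pi-O_1-V(Z_i)$ that contains it. Since $O_1$ has at least two neighbors on $Z_1$, one of them is in $K_i$, and therefore $V(K_i)\subseteq O_i$.

To verify \ref{pt:anchor}, let $zu$ be an outer edge with $z\in Z_i-a_i$. The vertex $z$ is not a terminal, so $zu$ is an edge of $\Pi$ and $u\in O_i$. As $z$ is neither in $O_1$ nor on $Z_1$, we have $u\notin O_1$. A path from $u$ to $\rho$ within $O_i$ meets $Z_1$ before it enters $O_1$. Hence $u\in K_i$.

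The $g+1$ barriers $(Z_i,a_i)$ satisfy the assumptions of Lemma \ref{lm:safe}, so one of them is safe in $D$. Lemma \ref{lm:redraw} gives $\crn_\Sigma(G)<k$, a contradiction.
\end{proof}

\section{Binary trees}
\label{sc:trees}

A \DEF{binary tree of height $h$} will mean a subdivision $T$ of the complete binary tree of height $h$. For a vertex $v$ of the undivided tree, $T_v$ denotes the part of $T$ formed by $v$ and its descendants. Only these are called \DEF{subtrees} of $T$. We repeatedly use the following observation: for any set of $s\ge1$ vertices, some subtree of height $h-\lfloor\log_2 s\rfloor-1$ avoids the set, provided that this height is nonnegative.

To apply Lemma \ref{lm:curve}, we have to find a high subtree inside a patch. Two further known facts are needed.
\begin{itemize}
\item If a graph of tree-width $w$ is embedded in a surface other than the sphere, then some noncontractible simple closed curve meets it in $O(w+1)$ vertices and in no other points \cite{RS,DFHT}.
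\item A connected bridgeless plane graph of tree-width $w$ has a \DEF{sphere-cut decomposition} of width at most $w+1$ \cite{ST,DPBF,MP}. This is a tree $\cD$ with internal nodes of degree three, whose leaves are the edges of the graph. Each edge $f$ of $\cD$ divides the edges of the graph into two sets. The set $M(f)$ of vertices incident with both sets has size at most the width, and the two sets are separated by a simple closed curve that meets the graph exactly in $M(f)$.
\end{itemize}

\begin{lemma}
\label{lm:patch}
Let $G$ be $k$-crossing-critical in $\Sigma$ and let $T\subseteq G$ be a binary tree of height $h$. Then either $h=O(k)$, or some subtree of height $h-O(k)$ lies in a connected patch with $O(k)$ terminals and contains none of them.
\end{lemma}
\begin{proof}
We assume that $h/k$ is large enough for all the subtrees below to have positive height. Start with the embedded graph $H$ of Section \ref{sc:treewidth}, which has tree-width $O(k)$. While some component of the surface is not a sphere, cut it along a noncontractible curve that meets the graph in $O(k)$ vertices. Split each of these vertices in two, mark the new vertices, and cap the holes with disks. Each cut increases the tree-width by $O(k)$, and there are at most $2g$ cuts.

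We obtain a planar graph of tree-width $O(k)$ with $O(k)$ marked vertices. The graph $G$ arises from it by identifying marked vertices and adding edges between marked vertices. Some subtree of $T$ of height $h-O(\log 2k)$ avoids the marked vertices, and so it lies in one component of this planar graph. Double all edges of that component, and take a sphere-cut decomposition $\cD$ of the resulting plane graph, of width $w=O(k)$.

Choose $O(k)$ leaves of $\cD$, at least two, that include an edge incident with each marked vertex of the component. Let $\cS$ be the smallest subtree of $\cD$ that contains them. The components of $\cD-V(\cS)$ are called \DEF{branches}. Consider a branch joined to $\cS$ by an edge $f$. Every marked vertex incident with an edge of the branch belongs to $M(f)$. So the original edges in the branch form a patch of $G$ whose terminals lie in $M(f)$.

Let $Y$ be the union of the sets $M(f)$ over the edges $f$ of $\cS$ that have an end of degree one or three in $\cS$. Then $|Y|=O(k^2)$, and we can pass to a subtree $T'$ of height $h'=h-O(\log 2k)$ that avoids $Y$. As $T'$ is connected, all its edges lie in the branches along one path of $\cS$ whose internal nodes have degree two in $\cS$. Let $M_1,\ldots,M_n$ be the sets $M(f)$ for the consecutive edges of this path. A connected subgraph that meets $M_i$ and $M_j$ meets every set between them.

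Suppose that every subtree of $T'$ of height $h'-2w$ meets some $M_i$. We show by induction on $j\le w$ that every subtree $T_v$ of $T'$ of height $h'-2w+2j$ contains $j+1$ vertices of a single set $M_i$. For $j\ge1$, take three grandchildren $u_1,u_2,u_3$ of $v$, numbered so that the indices given by induction satisfy $i_1\le i_2\le i_3$. The graph $T_v-V(T_{u_2})$ is connected and meets $M_{i_1}$ and $M_{i_3}$. It therefore contains a further vertex of $M_{i_2}$. For $j=w$, this contradicts $|M_i|\le w$.

Hence some subtree of height $h'-2w$ avoids all the sets $M_i$. It lies in one branch. The terminals of this branch are contained in $M_i\cup M_{i+1}$ for some $i$, so the subtree avoids them. The component of the patch that contains the subtree is as required.
\end{proof}

The next lemma does not involve crossings. Its proof finds three paths that have common ends and are otherwise disjoint. The classical sunflower lemma would lose a factor of $\log L$ in the height. We avoid this loss by maximizing a weight, an idea that we borrow from the spread families of Alweiss, Lovett, Wu, and Zhang \cite{ALWZ}.

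\begin{lemma}
\label{lm:sunflower}
Let $\Gamma$ be a planar graph, $T\subseteq\Gamma$ a binary tree of height $h$, and $W\subseteq V(\Gamma)$. Suppose that each leaf $x$ of $T$ lies on a path $Q_x$ of\/ $\Gamma$ that has at most $L$ vertices and both ends in $W$. Then $h\le 60L+10\log_2|W|+4$.
\end{lemma}
\begin{proof}
Passing to a subtree, we may assume that $h=5n$ and prove that $n\le12L+2\log_2|W|$. A \DEF{fork of rank $i$} is the root of a subtree of height $5i$. A fork $v$ of rank $i\ge1$ has $32$ \DEF{successors}, the forks of rank $i-1$ in $T_v$.

Let $x$ be a leaf of $T_v$ and let $u$ be the successor of $v$ with $x\in T_u$. We say that $x$ is \DEF{blocked at $v$} if $Q_x$ meets $T_v-V(T_u)$. For a fixed $x$, these parts of $T$ are disjoint, so $x$ is blocked at no more than $L$ forks. Let $\beta(x,v)$ be the number of forks in $T_v$ at which $x$ is blocked.

Orient each path $Q_x$. For a fork $v$ of rank $i$ and vertices $a,b$ of $\Gamma$, let $\cL(v,a,b)$ be the set of leaves $x$ of $T_v$ for which $a,x,b$ occur in this order on $Q_x$; coincidences are allowed. In this set, $x$ has the weight
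$$\omega(x)=100^{-\ell}\cdot 32^{-\beta(x,v)}\cdot 16^{-i},$$
where $\ell$ is the length of the path $P_x=aQ_xb$. Choose $(v,a,b)$ so that the total weight $\Omega$ of $\cL(v,a,b)$ is as large as possible. Considering the root of $T$ and all pairs in $W$, we see that
$$\Omega\ge 32^n\cdot16^{-n}\cdot3200^{-L}\cdot|W|^{-2}.$$
It thus suffices to prove that $\Omega\le1$. Suppose that $\Omega>1$. Then $v$ is not a leaf. Choose a random leaf $x\in\cL(v,a,b)$ with probability $\omega(x)/\Omega$.

\textbf{Claim 1:} \textsl{For each successor $u$ of $v$, the probability of $x\in T_u$ is at most $1/16$. The probability that $x$ is blocked at $v$ is also at most $1/16$.} A leaf $x\in T_u$ has weight at least $16\,\omega(x)$ in $\cL(u,a,b)$, and weight $16\cdot32\,\omega(x)$ if it is blocked at $v$. Both statements follow from the maximality of $\Omega$, the second after summing over the $32$ successors.

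The \DEF{depth} of an internal vertex of $P_x$ is its distance from $a$ along $P_x$ if it lies on $aQ_xx$, and its distance from $b$ otherwise.

\textbf{Claim 2:} \textsl{For every vertex $z$ and every $j\ge1$, the probability that $z$ is an internal vertex of $P_x$ of depth at least $j$ is at most $2\cdot100^{-j}$.} Such a leaf $x$ has weight at least $100^j\omega(x)$ in $\cL(v,z,b)$ or in $\cL(v,a,z)$, and each of these two sets has total weight at most $\Omega$.

\textbf{Claim 3:} \textsl{For independent random leaves $x$ and $y$, the paths $P_x$ and $P_y$ share an internal vertex with probability at most $8/99$.} Fix $x$. The path $P_x$ has at most two vertices of each depth. By Claim 2, the probability that one of them lies on $P_y$ at the same or a greater depth is at most $\sum_{j\ge1}4\cdot100^{-j}=4/99$. The remaining case is symmetric.

Now choose three leaves $x_1,x_2,x_3$ independently. Since $\frac3{16}+\frac3{16}+\frac{24}{99}<1$, there is a choice in which they lie under three distinct successors of $v$, none of them is blocked at $v$, and the paths $P_{x_i}$ are internally disjoint. Each $P_{x_i}$ then meets $T_v$ only under its own successor. In particular, $a$ and $b$ are not in $T_v$, they are distinct, and $x_i$ is an internal vertex of $P_{x_i}$.

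For each $i$, follow $T$ from $v$ towards $x_i$ and stop just before reaching $P_{x_i}$. The union $F$ of the three resulting paths is connected, avoids all $P_{x_i}$, and has a neighbor in the interior of each. So $a$, $b$, $F$, and the three interiors form a $K_{3,3}$-minor of $\Gamma$, a contradiction.
\end{proof}

\section{The main theorem}
\label{sc:main}

\begin{theorem}
\label{th:main}
For every surface $\Sigma$ there is a constant $C$ such that, for all $k\ge1$, every graph $G$ that is $k$-crossing-critical in $\Sigma$ has the following properties:
\begin{enumerate}[label=(\roman{*}), ref=(\roman{*})]
\item\label{it:tw} the tree-width of $G$ is at most $Ck$,
\item\label{it:tree} every subdivided complete binary tree in $G$ has height at most $Ck$, and
\item\label{it:pw} the path-width of $G$ is at most $Ck^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part \ref{it:tw} is Proposition \ref{pr:treewidth}.

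For \ref{it:tree}, let $T\subseteq G$ be a binary tree of height $h$. Subdividing edges preserves criticality, so we may assume that the leaves of $T$ have degree two in $G$. By Lemma \ref{lm:patch}, we may also assume that a subtree $T'$ of height $h-O(k)$ lies in a connected patch $\Pi$ with $O(k)$ terminals and avoids them.

Let $\Gamma$ be the union of $\Pi^+$ and its radial graph, which is planar. Let $W$ be the set of faces of $\Pi^+$ incident with $\rho$, so that $|W|=O(k)$. By Lemma \ref{lm:curve}, every leaf of $T'$ lies on a path of $\Gamma$ with $O(k)$ vertices and both ends in $W$. Lemma \ref{lm:sunflower} shows that $T'$ has height $O(k)$, and hence $h=O(k)$.

By \cite{GJNW}, a graph of tree-width $t-1$ that contains no binary tree of height $h+1$ has path-width at most $th+1$. Thus \ref{it:pw} follows from \ref{it:tw} and \ref{it:tree}.
\end{proof}

Parts \ref{it:tw} and \ref{it:tree} are optimal up to the constant on every surface. The example below combines Hlin\v{e}n\'{y}'s idea of forcing an edge across a planar strip \cite{H01} with thick edges and the passage to a critical subgraph, as used by Dvo\v{r}\'{a}k and Mohar \cite{DM}.

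\begin{proposition}
\label{pr:lower}
For every surface $\Sigma$ and every $k\ge2$, some $k$-crossing-critical graph in $\Sigma$ has tree-width at least $\lceil k/2\rceil$ and contains a binary tree of height $\lceil k/2\rceil-1$.
\end{proposition}
\begin{proof}
Let $m$ be a large even integer. Take $k$ paths $P_i=x_ip_{i,1}\ldots p_{i,m}y_i$, and identify $p_{i,j}$ with $p_{i+1,j}$ whenever $i+j$ is even. Add new vertices $u,v$ and the edge $uv$. Further, add the cycle $Q=ux_1\ldots x_kvy_k\ldots y_1u$, its chord $x_1y_k$, and a disjoint simple triangulation $\Theta$ of $\Sigma$. Replace the chord and every edge of $Q$ and $\Theta$ by $2k$ parallel edges. Call the resulting graph $G_0$.

In a drawing of $G_0$ with fewer than $k$ crossings, we can choose an uncrossed edge from each of these parallel classes. By Euler's formula, all faces of the resulting embedding of $\Theta$ are disks, so the other component of $G_0$ is drawn in a disk. The paths $P_i$ without their ends form a connected graph, which lies on one side of $Q$. The ends of the chord interlace with $x_k,y_1$ and with $u,v$. Hence the paths $P_i$ and the edge $uv$ all lie on the side of $Q$ opposite to the chord. Then $uv$ crosses each of the $k$ edge-disjoint paths, a contradiction. Thus $\crn_\Sigma(G_0)\ge k$.

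Now draw the paths horizontally inside $Q$, and the chord outside $Q$, all within one face of $\Theta$. For any $j$, the edge $uv$ can be drawn so that it crosses exactly the $j$-th edge of each $P_i$. So deleting any edge of any $P_i$ decreases the crossing number below $k$. A minimal subgraph $G$ of $G_0$ with $\crn_\Sigma(G)\ge k$ is $k$-crossing-critical and contains all the paths $P_i$.

In the paths $P_i$ with $i$ odd, contract the edges $p_{i,j}p_{i,j+1}$ with $j$ odd. This exhibits a grid minor with $r=\lceil k/2\rceil$ rows and $m/2$ columns. For large $m$, the grid has tree-width $r$ and has the complete binary tree of height $r-1$ as a minor. As this tree has maximum degree three, $G$ contains a subdivision of it.
\end{proof}

Theorem \ref{th:main} and Proposition \ref{pr:lower} give $f_\Sigma(k)=\Theta(k)$ for every surface, which answers Question \ref{qu:height}.

\section{Average degree six}
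\label{sc:six}

In the plane, only finitely many simple $k$-crossing-critical graphs have minimum degree six \cite{RT}, or even average degree at least six \cite{HST}. Although the width bounds hold on all surfaces, these statements do not. We use the twist of \cite{K,PR,B}, but apply it to a tube instead of a strip.

\begin{theorem}
\label{th:six}
There is an integer $k$ such that infinitely many simple $6$-regular graphs are $k$-crossing-critical in the torus.
\end{theorem}
\begin{proof}
Let $U$ be the infinite graph on the pairs $(i,j)\in\ZZ\times\ZZ_4$ with $i+j$ even. Its edges are the \DEF{diagonals} $(i,j)(i+1,j\pm1)$ and the \DEF{column edges} $(i,j)(i+2,j)$. It is a simple $6$-regular triangulation of the infinite cylinder. The group generated by its translations and the reflection $j\mapsto-j$ is transitive on the edges of each of the two kinds. Let $G_n$ be the quotient of $U$ by $(i,j)\sim(i+2n,-j)$. For large $n$, it is a simple $6$-regular triangulation of the Klein bottle.

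The \DEF{ring} $C_i$ is the $4$-cycle on the vertices with first coordinate $i$ or $i+1$, directed by increasing $j$. A \DEF{segment} of length $\ell\ge2$ is the part of $U$ between $C_p$ and $C_{p+\ell}$, including these rings. A \DEF{twisted drawing} of it is a drawing in an annulus in which the two rings form the boundary and go around the annulus in opposite directions.

A twisted drawing can be extended to a longer segment without new crossings. So the least number of crossings in a twisted drawing does not increase with $\ell$, and it has a constant value $k$ for all large $\ell$. Gluing the boundaries of a twisted drawing of length $2n$ gives a drawing of $G_n$ in the torus.

\textbf{Claim 1:} \textsl{In every twisted drawing, some column edge and some diagonal are crossed.} The four columns are disjoint paths that meet the two boundary circles in opposite cyclic orders, so two of them cross. In particular, $k\ge1$.

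Suppose that no diagonal is crossed, and extend the drawing without new crossings to a drawing of $U$ in the infinite cylinder. No ring is crossed. The graph $U-V(C_i)$ has a left and a right component. The ring $C_i$ has two pairs of opposite vertices. One pair is joined by two diagonals through the left component, and the other pair by two diagonals through the right component. These two paths are disjoint and uncrossed, so they lie on opposite sides of $C_i$. Hence $C_i$ separates the two components.

The rings $C_{i-1}$ and $C_i$ share two vertices, and the region between them consists of two disks. Each column edge $(i-1,j)(i+1,j)$ lies in one of these disks, which forces the two rings to have the same direction. So all rings have the same direction, a contradiction.

\textbf{Claim 2:} \textsl{For large $n$, every drawing of $G_n$ in the torus has at least $k$ crossings.} A drawing with fewer crossings contains two disjoint uncrossed segments of length four. At most one of them has a neighborhood of positive genus. The other is a $3$-connected planar graph, so by Whitney's theorem its rotation system is that of $U$, up to reflection.

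Thus the edges going left and the edges going right from its middle ring $C$ leave $C$ on opposite sides. As $G_n-V(C)$ is connected, $C$ does not separate the torus. Cutting along $C$, we obtain a drawing of a segment of length $2n$ in an annulus. It is twisted, because gluing it back gives the torus and not the Klein bottle. This contradicts the definition of $k$.

Finally, let $n$ be large and let $e$ be an edge of $G_n$. Take a twisted drawing of length $2n$ with $k$ crossings. By Claim 1, it has a crossed edge of the same kind as $e$, and after applying a symmetry of $U$ we may assume that this edge is a lift of $e$. Gluing gives a drawing of $G_n$ in the torus with $k$ crossings in which $e$ is crossed. Hence $G_n-e$ has crossing number less than $k$ in the torus, and by Claim 2 the graph $G_n$ is $k$-crossing-critical.
\end{proof}

\section{Further questions}
\label{sc:questions}

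By Theorem \ref{th:main} and Proposition \ref{pr:lower}, the largest path-width of a $k$-crossing-critical graph lies between a linear and a quadratic function of $k$. The bound of \cite{GJNW} is tight for general graphs, so a better estimate has to use criticality once more.

\begin{question}
Is the path-width of $k$-crossing-critical graphs $O(k)$ on every fixed surface?
\end{question}

The structure theorem of \cite{DHM} starts from two facts: the path-width is bounded, and an optimal drawing has no long sequence of nested uncrossed cycles. Theorem \ref{th:main} supplies the first fact on every surface. The graphs of Section \ref{sc:six} have optimal drawings in the torus with arbitrarily long uncrossed tubes, so the second fails there for noncontractible cycles.

\begin{question}
Does every large $k$-crossing-critical graph on a fixed surface arise from one of bounded size by lengthening bands, fans, and tubes?
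\end{question}

\end{document}
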